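\documentclass[aps,prd,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{Exact spectrum and mass limits for vector-like fermions from a flavor symmetric model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study models in which the three families form a doublet and a singlet of a flavor group, and the two light families get their masses from a seesaw with one flavor doublet of vector-like fermions. The $\mathcal{Q}_6\times\mathcal{Z}_2$ model of Bonilla \emph{et al.} is of this type. We solve the tree-level mass matrix exactly, for arbitrary flavon vacuum expectation values and to all orders in the mixing. All $Z$ couplings are explicit functions of the five masses and two further parameters, and we give necessary and sufficient conditions for a spectrum to occur. If the direct Yukawa coupling of the third family is the larger of the two Higgs couplings, the heavier up-type vector-like quark must weigh at least $m_cm_t/m_u\simeq60$~TeV. With limits on quark mixing and on the lighter partner this rises to $170$~TeV, a bound that also holds whenever the top is mainly the flavor singlet. The corresponding limit on the heavier vector-like lepton is $6.8$~TeV. We also prove that the $Z$ couplings between the first two families are suppressed by the squared ratio of the first and third family masses. Finally, we show that the $3.8$~TeV reach projected earlier for the lighter quark rests on a vertex that vanishes.
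\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The masses of the charged fermions are free parameters of the Standard Model (SM), and they spread over more than five orders of magnitude. One response is to let the light fermions become massive only by mixing with heavy vector-like fermions (VLFs), as in the Froggatt--Nielsen mechanism~\cite{FN} and the universal seesaw~\cite{Berezhiani,DW}. A non-Abelian flavor group under which the families form a doublet and a singlet can then explain why the third family is special, since it alone is allowed a direct Yukawa coupling. The practical question is whether the VLFs of such a theory can be light enough for the Large Hadron Collider (LHC).

Bonilla \emph{et al.}~\cite{Bonilla} built a model of this kind on $\mathcal{Q}_6\times\mathcal{Z}_2$, with one flavor doublet of weak-singlet VLFs in each charged sector. They took the VLF masses and the flavor breaking to lie near the TeV scale and simulated benchmark points. They projected an exclusion of the lighter up-type vector-like quark (VLQ) up to $3.8$~TeV, and no exclusion of vector-like leptons (VLLs) above $200$~GeV. The experimental limits from pair production now stand at about $1.5$~TeV for VLQs~\cite{ATLASlight,CMS} and $400$~GeV for a singlet VLL coupled to the muon~\cite{ATLASVLL}. TeV-scale flavor has also been revived recently in models with longer chains of VLFs~\cite{Chains,Edge,HanWu}.

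When every family has its own partner and flavor is broken only in the heavy mass matrix, the heavy masses are inversely proportional to the light ones. This inverse hierarchy goes back to Ref.~\cite{Berezhiani}. Grinstein, Redi and Villadoro~\cite{GRV}, in the work closest to ours, solved that case exactly and showed that it protects against flavor changing neutral currents (FCNCs). Their mass matrix splits into $2\times2$ blocks. Variants for two families and for discrete groups appear in Refs.~\cite{DS,CMS2}, estimates of the mixing in Ref.~\cite{HY}, and a treatment of the third family alone in Ref.~\cite{MP}. In the model of Ref.~\cite{Bonilla} the third family has no partner but mixes with both VLFs, so the matrix does not split. This mixing need not be small, and we will see that it can erase the inverse hierarchy completely.

Here we solve the coupled problem for any flavor group and any flavon vacuum that give this mass matrix. We obtain the mixings in closed form and determine exactly which spectra are possible. This yields limits on the heavier partners that go far beyond direct searches and hold throughout the parameter space, under one condition on the third family stated below. In particular, the scenario with all VLFs at the TeV scale is already excluded. Our limit of $170$~TeV concerns the heavier up-type VLQ, whereas the figure of $3.8$~TeV concerns the lighter one. For the lighter quark we find that this projection does not hold, and we do not extend the existing direct limits.

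Sec.~\ref{sec:model} defines the models and solves the mass matrix. Sec.~\ref{sec:fcnc} bounds the FCNCs. In Sec.~\ref{sec:setup} we derive the decay pattern and the mass inequalities, which are evaluated in Sec.~\ref{sec:results}. We conclude in Sec.~\ref{sec:conclusions}. The appendices contain the existence proof, a check on a published benchmark and the Feynman rules.

\section{Model Description}
\label{sec:model}

Consider one charged sector, $f=u,d,\ell$, with weak-singlet VLFs $F=T,B,E$. The weak doublets $Q_D$, the right-handed fields $f_{R_D}$ and the VLFs $F_{L,R}$ are flavor doublets, while $Q_3$ and $f_{R_3}$ are flavor singlets. The Higgs doublet $H$ of this sector and a gauge singlet $\sigma_2$ belong to one-dimensional representations, and the symmetry forbids $\overline{Q}_DHf_{R_D}$.

By Schur's lemma, the couplings $\overline{Q}_DHF_R$ and $\sigma_2\overline{F}_Lf_{R_D}$ are multiples of unitary matrices. Absorbing these matrices in $F_R$ and $f_{R_D}$ gives
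\begin{equation}
-\mathcal{L}_f=y_{f3}\,\overline{Q}_3Hf_{R_3}+y_F\,\overline{Q}_DHF_R+y_{F2}\,\sigma_2\overline{F}_Lf_{R_D}
+\overline{F}_L\left(w\,f_{R_3}+NF_R\right)+\mathrm{H.c.}
\label{eq:L}
\end{equation}
The vector $w\in\mathbb{C}^2$ and the complex $2\times2$ matrix $N$ come from the vacuum expectation values (vevs) of the remaining flavons. We leave them arbitrary. In Ref.~\cite{Bonilla} they are particular combinations of the vevs of $\sigma_1$ and $\xi$, so every bound below applies to that model.

\subsection*{Fermion mass spectrum}

With rows $(Q_D,Q_3,F_L)$ and columns $(f_{R_D},f_{R_3},F_R)$, the mass matrix is
\begin{equation}
M=\begin{pmatrix}0&0&a\,\mathbf{1}_2\\0&c&0\\ b\,\mathbf{1}_2&w&N\end{pmatrix},\qquad
a=\frac{|y_F|v_H}{\sqrt2},\quad b=\frac{|y_{F2}|v_{\sigma_2}}{\sqrt2},\quad c=\frac{|y_{f3}|v_H}{\sqrt2},
\label{eq:M}
\end{equation}
where $a,b,c>0$. Its singular values are $m_1\le\dots\le m_5$, and the first three are the SM masses. We write
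\begin{equation}
x_i=m_i^2,\qquad \kappa=a^2b^2,\qquad \epsilon=1-a^2/c^2 .
\end{equation}
The determinant does not depend on $w$ or $N$:
\begin{equation}
m_1m_2m_3m_4m_5=a^2b^2c .
\label{eq:det}
\end{equation}

Let $(q_i,n_i,s_i)$ be the normalized left singular vectors, split like the rows of $M$, with phases such that $n_i\ge0$. Thus $n_i^2$ is the fraction of $Q_3$ in the state $i$. The departure of the $Z$ couplings from those of a weak doublet is given by (see Appendix~\ref{app:rules})
\begin{equation}
X_{ij}=s_i^\dagger s_j .
\end{equation}
This matrix is a projector of rank two. The total mixing of the SM fermions is therefore
\begin{equation}
\delta\equiv X_{11}+X_{22}+X_{33}=(1-X_{44})+(1-X_{55}).
\label{eq:delta}
\end{equation}

We call a point generic if the masses are distinct, $a\ne c$, and $m_i\neq a$ and $m_im_j\neq ab$ for all $i,j$. Generic points are dense (Appendix~\ref{app:exist}). We work at such points, and the non-strict bounds extend to the others by continuity.

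The singular value equations fix the right singular vectors to be $(bs_i/m_i,\;m_in_i/c,\;m_iq_i/a)$. We impose their orthonormality and use $q_i^\dagger q_j=\delta_{ij}-n_in_j-X_{ij}$. After multiplication by $a^2m_im_j$ this gives
\begin{equation}
(\kappa-x_ix_j)\,X_{ij}=x_i(a^2-x_i)\,\delta_{ij}+\epsilon\,x_ix_j\,n_in_j .
\label{eq:X}
\end{equation}
Both $w$ and $N$ have dropped out, and it remains to find the $n_i$.

Define
\begin{equation}
\varphi(x)=x+\frac{\kappa}{x}-a^2-b^2,\qquad
P=\det(\varphi-NN^\dagger),\qquad
S=w^\dagger\,\mathrm{adj}(\varphi-NN^\dagger)\,w .
\end{equation}
Let $p(x)=\prod_i(x-x_i)$ be the characteristic polynomial of
\begin{equation}
MM^\dagger=\begin{pmatrix}a^2&0&aN^\dagger\\0&c^2&cw^\dagger\\aN&cw&b^2+ww^\dagger+NN^\dagger\end{pmatrix},
\label{eq:MM}
\end{equation}
and let $\tilde p(x)$ be that of the same matrix without its $Q_3$ row and column. The Schur complement of the upper $3\times3$ block of $x-MM^\dagger$ is
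\begin{equation}
\frac{x}{x-a^2}\left[\varphi-NN^\dagger-\frac{x-a^2}{x-c^2}\,ww^\dagger\right].
\end{equation}
Without $Q_3$ one finds the same expression with $x-c^2$ replaced by $x$. Hence
\begin{equation}
p(x)=x^2\left[(x-c^2)P-(x-a^2)S\right],\qquad
\tilde p(x)=x\left[xP-(x-a^2)S\right].
\label{eq:p}
\end{equation}

The functions $P$ and $S$ take the same values at $x$ and at $\bar x=\kappa/x$. Eliminating $S$ between $p(x)$ and $p(\bar x)$ gives
\begin{equation}
(c^2-a^2)(\bar x-x)\,P=(x-a^2)\frac{p(\bar x)}{\bar x^2}-(\bar x-a^2)\frac{p(x)}{x^2}.
\label{eq:P}
\end{equation}
The eigenvector--eigenvalue identity~\cite{DPTZ} states that $n_i^2\,p'(x_i)=\tilde p(x_i)$. By eq.~(\ref{eq:p}), $\tilde p=c^2xP$ at a root of $p$. Inserting eq.~(\ref{eq:P}) at $x=x_i$, we obtain
\begin{equation}
\epsilon\,n_i^2=\left(1-\frac{a^2}{x_i}\right)\rho_i,\qquad
\rho_i=\frac{1}{\kappa^2}\prod_{j\neq i}\frac{\kappa-x_ix_j}{x_i-x_j}.
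\label{eq:n}
\end{equation}
Eqs.~(\ref{eq:det}), (\ref{eq:X}) and (\ref{eq:n}) express all the $n_i$ and $X_{ij}$ through the five masses, $a$ and $b$. In particular,
\begin{equation}
X_{ii}=\frac{x_i(a^2-x_i)(1-\rho_i)}{\kappa-x_i^2}.
\label{eq:Xii}
\end{equation}

\subsection*{Allowed spectra}

\emph{Generic positive numbers $m_1<\dots<m_5$, $a$ and $b$ arise from a matrix of the form (\ref{eq:M}) if and only if they lie in one of two windows,}
\begin{align}
\text{(A)}\qquad& m_2<a<m_3, &&\max(m_2m_3,\,m_1m_4)<ab<\min(m_2m_4,\,m_1m_5),\label{eq:A}\\
\text{(B)}\qquad& m_3<a<m_4, &&\max(m_2m_4,\,m_1m_5)<ab<\min(m_3m_4,\,m_2m_5).\label{eq:B}
\end{align}
\emph{Window A is the case $a<c$, and window B is the case $a>c$.}

To prove necessity, put $\varphi_i=\varphi(x_i)$. Then
\begin{equation}
\varphi_j-\varphi_i=\frac{(x_i-x_j)(\kappa-x_ix_j)}{x_ix_j},
\label{eq:phi}
\end{equation}
so the $j$th factor of $\rho_i$ has the sign of $\varphi_j-\varphi_i$. If the states are listed by increasing $\varphi_i$, the signs of $\rho_i$ are therefore $+,-,+,-,+$. By eq.~(\ref{eq:n}), all $n_i^2$ are positive exactly when the masses in this list lie alternately on the two sides of $a$, starting on the side of $c$.

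Since $\varphi$ is strictly convex for $x>0$, the first $k$ entries of the list are consecutive in mass, for every $k$. This leaves only the order $(3,2,4,1,5)$ if $c>a$, and only $(3,4,2,5,1)$ if $c<a$. For $i<j$, eq.~(\ref{eq:phi}) shows that $\varphi_i<\varphi_j$ is equivalent to $m_im_j>ab$. The two orders are thus eqs.~(\ref{eq:A}) and (\ref{eq:B}). Sufficiency is proved in Appendix~\ref{app:exist}.

It is convenient to introduce
\begin{equation}
\eta_4=\frac{m_2m_4}{ab},\qquad \eta_5=\frac{m_1m_5}{ab},\qquad \eta_4\eta_5=\frac{c}{m_3},
\label{eq:eta}
\end{equation}
where the last relation is eq.~(\ref{eq:det}). Both numbers exceed one in window A, and both are below one in window B. The inverse hierarchy of Refs.~\cite{Berezhiani,GRV} is the boundary case $\eta_4=\eta_5=1$.

The $Q_3$ entry of eq.~(\ref{eq:MM}) gives $c^2=\sum_ix_in_i^2$, and so
\begin{equation}
c\ge n_3\,m_3 .
\label{eq:c}
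\end{equation}
The purpose of these models is that the third family be the flavor singlet, with a large direct Yukawa coupling. We need only a weak form of this premise,
\begin{equation}
|y_F|\le|y_{f3}|\qquad\text{or}\qquad n_3^2\ge\tfrac12 .
\label{eq:premise}
\end{equation}
Both fitted quark mass matrices of Ref.~\cite{Bonilla} satisfy the first alternative.

\section{Flavor changing neutral currents}
\label{sec:fcnc}

Tree-level FCNCs were expected in Ref.~\cite{Bonilla} to be harmless because the mixing angles were small, and their analysis was left open. For the $Z$ couplings of the first two families no such assumption is needed. Under eq.~(\ref{eq:premise}), for any $w$ and $N$,
\begin{equation}
|X_{1j}|\le\frac{R_j^2}{2(1-R_j^2)},\qquad
R_j=\frac{\max(a,c)}{m_3}\,\frac{m_1m_j}{m_2m_4},\qquad j=2,4,
\label{eq:fcnc}
\end{equation}
provided that $R_j<1$.

To see this, write eq.~(\ref{eq:X}) as $|X_{1j}|=|\epsilon|\,n_1n_j\,r^2/(1-r^2)$ with $r=m_1m_j/(ab)$, and note that $n_1n_j\le(1-n_3^2)/2$. In window A we have $|\epsilon|<1$ and $\eta_4<c/m_3$, so $r<R_j$. In window B we have $\eta_4<1$, so $r<R_jm_3/a<R_j$. There eq.~(\ref{eq:c}) gives $|\epsilon|<a^2/(n_3^2m_3^2)$, and hence $|\epsilon|r^2<R_j^2/n_3^2$. Since $(1-n_3^2)/n_3^2\le1$, eq.~(\ref{eq:fcnc}) follows in both cases.

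As an illustration take $\max(a,c)\le246$~GeV, the running masses at $M_Z$~\cite{HZ}, and $m_4\ge1$~TeV for quarks or $m_4\ge200$~GeV for leptons. Then
\begin{equation}
|X_{uc}|<2\times10^{-12},\qquad |X_{ds}|<3\times10^{-8},\qquad |X_{e\mu}|<6\times10^{-8}.
\end{equation}
All three lie below the experimental limits~\cite{Roadmap,ILW}. Loop-induced FCNCs and the exchange of the flavons in $w$ and $N$ are separate effects, which eq.~(\ref{eq:fcnc}) does not cover.

\section{Exotic fermionic signatures: Analysis setup}
\label{sec:setup}

We denote the lighter VLFs, of mass $m_4$, by $T,B,E$, and the heavier ones, of mass $m_5$, by $T',B',E'$.

\subsection*{Production and decay of the lighter states}

Single production and decays to SM bosons are governed by $\lambda_i=m_4|X_{i4}|$, with $i=1,2,3$. Eqs.~(\ref{eq:X}) and (\ref{eq:n}) give these exactly. They simplify in the decoupling limit $m_4,m_5,b\to\infty$, taken at fixed $a$, SM masses and $z_I=\kappa/x_I$ for $I=4,5$. In this limit
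\begin{equation}
\rho_i\to\frac{(x_i-z_4)(x_i-z_5)}{\prod_{j\le3,\,j\ne i}(x_i-x_j)},\qquad
x_4\rho_4\to\frac{\prod_{j\le3}(z_4-x_j)}{z_4(z_4-z_5)},
\end{equation}
and therefore
\begin{equation}
\lambda_i^2=\frac{x_i(a^2-x_i)}{z_4}\,\frac{x_i-z_5}{z_4-z_5}\prod_{j\le3,\,j\neq i}\frac{z_4-x_j}{x_i-x_j}.
\end{equation}
For $m_1\ll m_2\ll m_3$ at fixed $\eta_{4,5}$, this becomes
\begin{equation}
\lambda_3^2\simeq(\eta_4^2-1)(m_3^2-a^2),\qquad
\lambda_2^2\simeq\eta_4^2(a^2-m_2^2),\qquad
\lambda_1^2\simeq\frac{m_1^4}{m_2^4}\,a^2\eta_4^2(\eta_4^2-1)(1-\eta_5^{-2}).
\label{eq:lambda}
\end{equation}
The width into family $i$ is $\lambda_i^2m_4/(8\pi v_{\rm EW}^2)$, with $v_{\rm EW}=246$~GeV. It is shared among $W$, $Z$ and $h$ in the usual ratio $2:1:1$~\cite{Roadmap}. With the inputs of Sec.~\ref{sec:fcnc}, the exact bound (\ref{eq:fcnc}) gives $|X_{uT}|<5\times10^{-6}$. The lighter $T$ therefore has no useful $Z$ coupling to the valence up quark.

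The $3.8$~TeV projection of Ref.~\cite{Bonilla} uses $pp\to T\overline{T}\to e^+e^-\mu^+\mu^-jj$, with each $T$ decaying at tree level to a light quark and a virtual photon. That vertex is zero, as gauge invariance requires (Appendix~\ref{app:rules}). Through $Z$ bosons, the same final state is reached by a fraction
\begin{equation}
2\times(1/4)^2\times(0.034)^2\simeq1.4\times10^{-4}
\end{equation}
of the pairs. The quoted signal of $5.09$~fb at $m_T=2.2$~TeV would then require a pair cross section of about $35$~pb. The QCD cross section at that mass is a fraction of a femtobarn~\cite{FS}, which leaves less than one event in $3000~\mathrm{fb}^{-1}$. We therefore do not use this projection.

\subsection*{Mass inequalities}

By eq.~(\ref{eq:eta}), $m_5/m_4=(m_2/m_1)(\eta_5/\eta_4)$. Since $\ln\eta_4$ and $\ln\eta_5$ have the same sign,
\begin{equation}
\left|\ln\frac{m_5}{m_4}-\ln\frac{m_2}{m_1}\right|\le\left|\ln\frac{c}{m_3}\right| .
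\label{eq:ratio}
\end{equation}
This is what remains of the inverse hierarchy. Window A contains spectra with $m_5/m_4$ arbitrarily close to one, so a limit on $m_5$ cannot be obtained simply by rescaling one on $m_4$.

Window A is non-empty exactly when $m_1m_5>m_2m_3$. This gives an optimal bound that contains only SM masses,
\begin{equation}
m_5\ge\frac{m_2m_3}{m_1}\qquad(a\le c).
\label{eq:boundA0}
\end{equation}
In window B we have $c<m_3$, and eqs.~(\ref{eq:ratio}) and (\ref{eq:c}) give
\begin{equation}
m_5\ge n_3\,\frac{m_2}{m_1}\,m_4\qquad(a\ge c).
\label{eq:boundB}
\end{equation}
Information on the total mixing strengthens eq.~(\ref{eq:boundA0}) to
\begin{equation}
m_5\ge\frac{m_2}{m_1}\left[\frac{\delta}{m_3^2}+\frac{1-\delta}{m_4^2}\right]^{-1/2}\qquad(a\le c).
\label{eq:boundA}
\end{equation}

For the proof, keep the five masses and the product $ab$ fixed, and lower $a$ to a value $a'\in(m_2,a)$. The new data still lie in window A, so they come from a mass matrix, whose mixings we denote by primes. The $\rho_i$ are unchanged. By eq.~(\ref{eq:Xii}), $X'_{II}$ for $I=4,5$ is a fixed non-negative multiple of $x_I-a'^2$. Eq.~(\ref{eq:delta}) then gives $X'_{33}\le\delta'\le\delta$. Eq.~(\ref{eq:Xii}) also shows that $X'_{22}\to0$ as $a'\to m_2$.

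For any matrix (\ref{eq:M}), $M^{-1}$ maps $(0,0,s)$ to $(s/b,0,0)$. The $F_L$ block of $(MM^\dagger)^{-1}$ is thus $b^{-2}\mathbf{1}_2$. Choose a unit vector $s\in\mathbb{C}^2$ orthogonal to $s'_1$. The weights $|s_i'^\dagger s|^2$ sum to one and are at most $X'_{ii}$, so
\begin{equation}
\frac{a'^2}{\kappa}=\frac{1}{b'^2}=\sum_{i=2}^5\frac{|s_i'^\dagger s|^2}{x_i}
\le\frac{X'_{22}}{x_2}+\delta\left(\frac1{x_3}-\frac1{x_4}\right)+\frac1{x_4}.
\end{equation}
Letting $a'\to m_2$ and using $\kappa<x_1x_5$ proves eq.~(\ref{eq:boundA}).

This bound is essentially attained. Take $N=\mathrm{diag}(N_1,0)$ with $N_1$ large, and $w=(0,w_2)^T$. The matrix splits into a block with $m_1m_5=ab$, a state with $m_2=a$, and a block with $b^{-2}=X_{33}/x_3+(1-X_{33})/x_4$. Equality then holds in eq.~(\ref{eq:boundA}), up to the negligible term $X_{11}\le m_2^2/m_5^2$ in $\delta$.

There is also a bound on the lighter state. Choose a unit vector $q\in\mathbb{C}^2$ orthogonal to $q_5$. The $Q_D$ block of eq.~(\ref{eq:MM}) gives $a^2=\sum_{i\le4}x_i|q_i^\dagger q|^2\le x_3+x_4(1-X_{44})$. Hence, in both windows,
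\begin{equation}
\delta\,m_4^2\ge a^2-m_3^2 .
\label{eq:boundL}
\end{equation}
For a single VLF this is the familiar relation between mixing and Yukawa coupling. Eq.~(\ref{eq:boundL}) shows that no choice of flavon vevs can evade it.

\section{Exotic fermionic signatures: Results}
\label{sec:results}

The inequalities are exact at tree level. We evaluate them with running masses~\cite{HZ} and neglect other loop corrections. The inputs are as follows.

\begin{itemize}
\item \emph{Masses.} For quarks we use the values at $100$~TeV, rounded down to $m_t=120$~GeV and $m_c/m_u=500$. The quark limits are proportional to this ratio, which is uncertain by about $18\%$ in Ref.~\cite{HZ}. For leptons we use $m_\tau=1.73$~GeV and $m_\mu/m_e=210$.

\item \emph{Quark mixing.} Appendix~\ref{app:rules} shows that $\delta_u\le3-\sum_{i,j\le3}|V_{ij}|^2$. The measured sums for the first two rows are $0.9984\pm0.0007$ and $1.001\pm0.012$, and $|V_{tb}|=1.010\pm0.027$~\cite{PDG}. This gives $\delta_u\le0.1$ at two standard deviations.

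\item \emph{Lepton mixing.} Electroweak data limit the mixing of a charged singlet with $e$, $\mu$ and $\tau$ to $0.021$, $0.030$ and $0.033$ at $95\%$ confidence, taking one family at a time~\cite{deBlas}. We adopt the sum of the squares, $\delta_\ell\le2.5\times10^{-3}$. This is a working value, not the result of a joint fit.

\item \emph{Lighter states.} We take $m_E\ge100$~GeV from LEP~\cite{L3}. A singlet $T$ decaying to SM bosons is excluded below $1.31$~TeV if it couples to the third family~\cite{ATLAScomb}, and below $1.15$~TeV if it couples to light quarks~\cite{ATLASlight}. We assume $m_T\ge0.8$~TeV for the running mass at $100$~TeV. Dominant decays to flavons could weaken this input, so we also give the limit without it.
\end{itemize}

\begin{table}[h]
\begin{tabular}{c|l|c|c}
\hline\hline
State & Inputs besides the SM masses & $|y_F|\le|y_{f3}|$ & $|y_F|\ge|y_{f3}|$ and $n_3^2\ge1/2$\\
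\hline
$T'$ & none & $60$~TeV & $42$~TeV\\
$T'$ & $\delta_u\le0.1$, $m_T\ge0.8$~TeV & $170$~TeV & $280$~TeV\\
$E'$ & $\delta_\ell\le2.5\times10^{-3}$, $m_E\ge100$~GeV & $6.8$~TeV & $14$~TeV\\
\hline\hline
\end{tabular}
\caption{Lower limits on the masses of the heavier VLFs, from eqs.~(\ref{eq:boundA0})--(\ref{eq:boundA}). They hold for arbitrary $w$, $N$ and $b$, and for any ratio of the Higgs vevs. The entry of $42$~TeV uses only $m_4\ge m_3$.}
\label{tab:limits}
\end{table}

The limits are collected in Table~\ref{tab:limits}. Even the weakest quark entry is more than ten times the mass range considered in Ref.~\cite{Bonilla}. The limit of $170$~TeV exceeds the present direct limits on VLQs by two orders of magnitude. The limit on $E'$ is seventeen times the direct limit on singlet VLLs.

These results also bound the scale of flavor breaking. In the $\mathcal{Q}_6\times\mathcal{Z}_2$ model, $m_5^2\le\mathrm{tr}\,MM^\dagger$ gives
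\begin{equation}
m_{T'}^2\le2a^2+c^2+y_{\max}^2\left(v_{\sigma_1}^2+v_{\sigma_2}^2+v_{\xi_1}^2+v_{\xi_2}^2\right),
\end{equation}
where $y_{\max}$ is the largest flavon Yukawa coupling of the up sector. The flavon vevs, added in quadrature, must therefore exceed about $170~\mathrm{TeV}/y_{\max}$.

The premise (\ref{eq:premise}) cannot be dropped. Window B is non-empty whenever $m_1m_5<m_3m_4$, so it contains spectra with both $T$ and $T'$ near a TeV. By eq.~(\ref{eq:boundB}), however, $m_{T'}\le5m_T$ requires $n_3^2\le10^{-4}$. The left-handed top then has almost no flavor-singlet component, and the model no longer explains why the third family is heavy.

The down sector is different, because $m_sm_b/m_d$ is only about $60$~GeV. Window A then allows both $B$ and $B'$ near the TeV scale. Under eq.~(\ref{eq:premise}), at most four of the six VLFs, namely $T$, $B$, $B'$ and $E$, can be pair produced at an observable rate at the LHC.

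For the lighter lepton we use eq.~(\ref{eq:boundL}) with the couplings $y_E=0.2$ and $y_E=0.3$ studied in Ref.~\cite{Bonilla}. For equal Higgs vevs, $a=24.6$~GeV and $36.9$~GeV, which gives
\begin{equation}
m_E>0.49~\mathrm{TeV}\quad(y_E=0.2),\qquad m_E>0.73~\mathrm{TeV}\quad(y_E=0.3).
\end{equation}
Both exceed the $200$~GeV of Ref.~\cite{Bonilla} and the $400$~GeV of Ref.~\cite{ATLASVLL}, and they do not depend on how $E$ decays. Unlike the entries of Table~\ref{tab:limits}, they scale with $y_Ev_H$ and weaken when the leptonic Higgs vev is small.

\section{Conclusions}
\label{sec:conclusions}

We have solved the seesaw mass matrix of three families, arranged as a flavor doublet and a singlet, coupled to one doublet of VLFs. Eqs.~(\ref{eq:X}) and (\ref{eq:n}) give its mixings in closed form, and eqs.~(\ref{eq:A}) and (\ref{eq:B}) list all its generic spectra. They replace the study of benchmark points by statements about the whole parameter space, for $\mathcal{Q}_6\times\mathcal{Z}_2$ and for any other group that leads to eq.~(\ref{eq:L}).

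When the third family plays its intended role, the SM masses alone place the heavier up-type VLQ above $42$~TeV. With the mixing and collider inputs of Sec.~\ref{sec:results}, the limits become $170$~TeV for this quark and $6.8$~TeV for the heavier VLL. The lighter partners can still be within reach, and the tree-level $Z$ couplings they induce between the first two families are automatically small. Searches for them should target the second and third families, in the proportions of eq.~(\ref{eq:lambda}). We have not simulated such searches.

\appendix

\section{Existence of a mass matrix for every allowed spectrum}
\label{app:exist}

We first show that the data $(a^2,b^2,x_1,\dots,x_5)$ coming from matrices (\ref{eq:M}) contain an open subset of $\mathbb{R}^7$. Take $a\ne c$, $N=\mathrm{diag}(N_1,N_2)$ with $N_1>N_2>0$, and $w_1,w_2>0$. Consider the continuous map from these seven parameters to $a^2$, $b^2$ and the five coefficients of the monic polynomial $p$.

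This map is injective. Eq.~(\ref{eq:det}) recovers $c$, eq.~(\ref{eq:P}) recovers $P$, and eq.~(\ref{eq:p}) then recovers $S$. The poles and residues of
\begin{equation}
\frac{S}{P}=\frac{w_1^2}{\varphi-N_1^2}+\frac{w_2^2}{\varphi-N_2^2}
\end{equation}
give $N_k$ and $w_k$. By invariance of domain the image is open, which proves the claim. Non-generic points are zeros of a polynomial in the entries of $M$ and their conjugates. We have just seen that this polynomial cannot vanish identically, so generic points are dense.

Now take generic data in window A or B, and define $c$ by eq.~(\ref{eq:det}). Eq.~(\ref{eq:eta}) gives $c>m_3>a$ in window A and $c<m_3<a$ in window B. The sign analysis of Sec.~\ref{sec:model} then shows that eq.~(\ref{eq:n}) defines positive numbers $n_i$. Define a real symmetric matrix $X$ by eq.~(\ref{eq:X}), and put $D=\mathrm{diag}(x_i)$ and $\Pi=\mathbf{1}-X-nn^T$. We claim that
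\begin{gather}
n^Tn=1,\qquad Xn=0,\qquad X^2=X,\qquad \mathrm{tr}\,X=2,\label{eq:id1}\\
\Pi D\Pi=a^2\Pi,\qquad \Pi Dn=0,\qquad n^TDn=c^2,\qquad b^2XD^{-1}X=X .\label{eq:id2}
\end{gather}

These relations hold whenever the data come from a mass matrix. In that case $\Pi$, $nn^T$ and $X$ are the projectors on $Q_D$, $Q_3$ and $F_L$ in the mass basis, and eq.~(\ref{eq:id2}) restates the known blocks of $MM^\dagger$ and its inverse. Divide each matrix entry in these relations by $n_in_j$, and each vector entry by $n_i$. They then involve only the squares $n_k^2$, and become identities between rational functions of $(a^2,b^2,x_1,\dots,x_5)$. Since they hold on an open set, they hold at all generic points.

By eq.~(\ref{eq:id1}), $\Pi$, $nn^T$ and $X$ are mutually orthogonal projectors of ranks two, one and two. In an orthonormal basis adapted to them, the first three relations of eq.~(\ref{eq:id2}) give
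\begin{equation}
D=\begin{pmatrix}a^2&0&aN^\dagger\\0&c^2&cw^\dagger\\aN&cw&G\end{pmatrix},
\end{equation}
which defines $N$, $w$ and $G$. The last relation says that the Schur complement $G-NN^\dagger-ww^\dagger$ equals $b^2\mathbf{1}_2$. So this matrix has the form (\ref{eq:MM}), and the matrix $M$ built from $a$, $b$, $c$, $w$ and $N$ has the prescribed singular values.

\section{Check on the quark benchmark}
\label{app:check}

The fitted up-type matrix of Ref.~\cite{Bonilla} has $a=13.27$, $b=88.4$, $c=210.4$, $|w_2|=1358$, $|N_{22}|=1933$ and $|N_{11}|=8.47\times10^5$, all in GeV. The last entry decouples $T'$ at $847$~TeV. Table~\ref{tab:limits} shows that a very large entry of this kind is unavoidable.

Expanding the remaining matrix in $1/m_4$ gives $m_4\simeq2364$~GeV, $m_3\simeq172$~GeV and $m_2\simeq0.606$~GeV, together with
\begin{equation}
n_2\simeq\frac{a|w_2|}{c|N_{22}|}=0.044,\qquad
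\lambda_3\simeq\frac{c|w_2|}{m_4}=121~\mathrm{GeV},\qquad
\lambda_2\simeq\frac{a|N_{22}|}{m_4}+n_2\lambda_3=16.2~\mathrm{GeV}.
\end{equation}
Our formulas use only the masses, $a$ and $b$. With $\eta_4=1.22$, eqs.~(\ref{eq:n}) and (\ref{eq:lambda}) give $n_2=0.044$, $\lambda_3=120$~GeV and $\lambda_2=16.2$~GeV, in agreement. At this point $98\%$ of the decays of $T$ to SM bosons go to the third family.

\section{Feynman rules}
\label{app:rules}

Let $Q_f$ be the electric charge of the sector, and $I_3$ the weak isospin of its left-handed doublet components. The projector on those components is $\delta_{ij}-X_{ij}$ in the mass basis. The neutral couplings are therefore
\begin{equation}
\mathcal{L}\supset-eQ_f\,\overline{f}_i\gamma^\mu f_i\,A_\mu
-\frac{g_2}{\cos\theta_W}\,\overline{f}_i\gamma^\mu\left[I_3(\delta_{ij}-X_{ij})P_L-Q_f\sin^2\theta_W\,\delta_{ij}\right]f_j\,Z_\mu .
\end{equation}
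In the alignment limit, the SM-like Higgs boson couples to $\overline{f}_{L_i}f_{R_j}$ with strength $(\delta_{ij}-X_{ij})m_j/v_{\rm EW}$.

The photon coupling is diagonal because all five fields have the same charge. The same follows from the photon vertex listed in Ref.~\cite{Bonilla}. Its coefficients $3g_2\sin\theta_W+g_1\cos\theta_W$ and $4g_1\cos\theta_W$ both equal $4e$, so the vertex is proportional to $(U_L^uU_L^{u\dagger})_{ij}=\delta_{ij}$.

The charged current has the $5\times5$ mixing matrix $V_{ij}=q_i^{u\dagger}q_j^d+n_i^un_j^d$. Completeness of the down-type singular vectors gives $\sum_{j=1}^5|V_{ij}|^2=1-X^u_{ii}$. Dropping $j=4,5$ and summing over $i\le3$ yields the bound on $\delta_u$ used in Sec.~\ref{sec:results}.

\end{document}
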